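# $D^*$ Polarization as a Form-Factor-Independent Constraint on New Physics in the $b\to c\tau\bar\nu$ Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

The measured ratios $R_D$ and $R_{D^*}$ continue to lie above their Standard Model values. Constraints on the operators that could cause the excess have relied on calculated form factors, and often on the dominance of one operator. In this study, we allow all dimension-six operators at once, with complex coefficients and massless neutrinos of either chirality. We consider the $q^2$ spectra of semitauonic $B$ decays into a $D$, a longitudinal $D^*$, and a transverse $D^*$. We show that their ratios to the light-lepton spectra, continued analytically to $q^2=0$, give $|1+V_L+V_R|^2$ and $|1+V_L-V_R|^2$ exactly. No form-factor value is needed, and the scalar and tensor couplings drop out. The transverse spectrum reveals a tensor operator whatever the shapes of its form factors. We bound the error of the continuation, which requires data more precise than those now available.

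When the form factors are supplied, the three spectra determine all nine combinations of couplings on which the rates depend. Unpolarized spectra fail to do so in the heavy-quark limit. The nine combinations fill an explicit convex cone, so the general fit is a convex problem. In particular, present integrated data give $|T_L|\le0.53$ with all other operators free. For $V_R=0$, the $D^*$ polarization lowers the limit from $0.38$ to $0.29$.

## I. Introduction

In the Standard Model (SM), the $W$ boson couples equally to the three lepton families. Semileptonic $B$ decays test this property and are sensitive to New Physics (NP) that may be too heavy to produce directly. The current averages [1] of the ratios $R_{D^{(*)}}=\mathcal B(B\to D^{(*)}\tau\bar\nu)/\mathcal B(B\to D^{(*)}\ell\bar\nu)$, with $\ell=e,\mu$, are

$$R_D=0.358\pm0.024,\qquad R_{D^*}=0.281\pm0.011. \tag{1}$$

Together they exceed the SM values $0.296\pm0.004$ and $0.254\pm0.005$ by about $3.8\sigma$ (see [2] for a review). The longitudinal polarization fraction of the $D^*$ in the tau mode has been measured by Belle [3] and LHCb [4]:

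$$F_L^{\rm Belle}=0.60\pm0.08\pm0.04,\qquad F_L^{\rm LHCb}=0.41\pm0.06\pm0.03. \tag{2}$$

Theoretical studies of these observables fall into two groups. The first group fits Wilson coefficients using calculated form factors. Ivanov, Körner, Santorelli, and Tran [5] used a covariant quark model and one operator at a time. They found that the Belle value of $F_L$ excludes the tensor operator at $1\sigma$, and that the tau polarization is very sensitive to this operator. A 2026 update retains both assumptions [6]. Other fits use the heavy-quark expansion and include several operators or right-handed neutrinos [7–9]. Asadi and Shih [10] maximized $F_L$ and $R_{J/\psi}$ over all operators, again for a fixed set of form factors.

The second group looks for relations in which the form factors cancel. Reweighted ratios give null tests of the SM [11–13], and relations among angular coefficients hold when tensor operators are absent [14]. Once a tensor operator is present, its form factors return. For massless leptons, Jung and Straub [15] observed that the $D^*$ polarization at $q^2=0$ isolates the tensor operator. In the tau mode, this point lies below threshold.

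We show that the point $q^2=0$ can be used for the tau as well. The spectra have a pole there, generated by the tau mass, and its coefficient is fixed by exact kinematic constraints. The resulting relations, Eq. (14) below, need neither assumption of Ref. [5] and no reconstruction of the tau direction. To our knowledge, they are new.

Section II gives the decay rates and the set of coupling combinations that they measure. Section III derives the exact relations and their consequences. Section IV treats the precision of the continuation and the present data. We conclude in Section V.

## II. Theoretical Framework

For a left-handed $\nu_\tau$, the effective Hamiltonian is

$$\mathcal H_{\rm eff}=\frac{4G_FV_{cb}}{\sqrt2}\Big[(1+V_L)\mathcal O_{V_L}+V_R\mathcal O_{V_R}+S_L\mathcal O_{S_L}+S_R\mathcal O_{S_R}+T_L\mathcal O_{T_L}\Big], \tag{3}$$

where

$$\mathcal O_{V_i}=(\bar c\gamma^\mu P_ib)(\bar\tau\gamma_\mu P_L\nu),\quad \mathcal O_{S_i}=(\bar cP_ib)(\bar\tau P_L\nu),\quad \mathcal O_{T_L}=(\bar c\sigma^{\mu\nu}P_Lb)(\bar\tau\sigma_{\mu\nu}P_L\nu).$$

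It is convenient to use the combinations

$$C_{V,A}=1+V_L\pm V_R,\qquad C_{S,P}=S_L\pm S_R,\qquad C_T=T_L. \tag{4}$$

We also allow any number of further massless neutrinos, labeled by $n$, each with its own five coefficients $C_X^n$. For a right-handed neutrino, these multiply the parity images of the operators above. The light leptons are taken to be massless and to couple as in the SM. QED corrections and the $D^*$ width are neglected.

We write $s=q^2$, $m=m_\tau$, $m_1=m_B$, $m_2=m_{D^{(*)}}$, and

$$\Sigma=m_1+m_2,\quad \Delta=m_1-m_2,\quad Q_+=\Sigma^2-s,\quad Q_-=\Delta^2-s,\quad\lambda=Q_+Q_-.$$

The labels $X=D,L,U$ denote the $D$, the longitudinal $D^*$, and the sum of the two transverse $D^*$ states. For tau helicity $\pm1/2$ in the $\tau\bar\nu$ rest frame, one has

$$\frac{d\Gamma_X^\pm}{ds}=\frac{G_F^2|V_{cb}|^2\sqrt\lambda}{192\pi^3m_1^3\,s}\Big(1-\frac{m^2}{s}\Big)^2\,\Phi_X^\pm(s),\qquad \Phi_X\equiv\Phi_X^++\Phi_X^-. \tag{5}$$

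We use the standard form factors of Ref. [16], whose $F_1$ is our $F_+$, in the combinations

$$\begin{aligned}
f_L&=\frac{\Sigma}{2m_2}\Big[(\Sigma\Delta-s)A_1-\frac{\lambda A_2}{\Sigma^2}\Big],&
g_L&=\frac1{2m_2}\Big[(m_1^2+3m_2^2-s)T_2-\frac{\lambda T_3}{\Sigma\Delta}\Big],\\
f_\parallel&=\Sigma A_1,\qquad f_\perp=V/\Sigma,&
g_\parallel&=\Sigma\Delta T_2,\qquad g_\perp=T_1,\qquad g_D=F_T/\Sigma .
\end{aligned} \tag{6}$$

The helicity rates are given in Eqs. (8)–(12) and Appendix B of Ref. [16]. Collecting them into squares, one finds for a left-handed neutrino

$$\begin{aligned}
\Phi_D^-&=s\lambda\,|C_VF_++4mC_Tg_D|^2,\\
\Phi_D^+&=\tfrac12\lambda\,|mC_VF_++4sC_Tg_D|^2+\tfrac32\Sigma^2\Delta^2F_0^2\Big|mC_V+\frac{sC_S}{m_b-m_c}\Big|^2,\\
\Phi_L^-&=s\,|C_Af_L-4mC_Tg_L|^2,\\
\Phi_L^+&=\tfrac12|mC_Af_L-4sC_Tg_L|^2+\tfrac32\lambda A_0^2\Big|mC_A-\frac{sC_P}{m_b+m_c}\Big|^2,\\
\Phi_U^-&=2|sC_Af_\parallel-4mC_Tg_\parallel|^2+2\lambda|sC_Vf_\perp+4mC_Tg_\perp|^2,\\
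\Phi_U^+&=s|mC_Af_\parallel-4C_Tg_\parallel|^2+s\lambda|mC_Vf_\perp+4C_Tg_\perp|^2 .
\end{aligned} \tag{7}$$

By parity, a right-handed neutrino gives the same expressions with $\Phi^+$ and $\Phi^-$ interchanged. Different neutrinos add incoherently. For the light leptons, Eq. (7) reduces to

$$\Phi_D^\ell=s\lambda F_+^2,\qquad\Phi_L^\ell=sf_L^2,\qquad\Phi_\parallel^\ell=2s^2f_\parallel^2,\qquad\Phi_\perp^\ell=2s^2\lambda f_\perp^2. \tag{8}$$

The last two terms make up the transverse rate and are separated by the azimuthal distribution.

The form factors are real, so the $\Phi_X$ are linear in the quantities

$$G_{XY}=\sum_n{\rm Re}\,\big(C_X^nC_Y^{n*}\big). \tag{9}$$

Only nine of these occur. They are the five diagonal entries and the four entries that join neighbors in the chain

$$S\;-\;V\;-\;T\;-\;A\;-\;P .$$

The same nine govern $B_c\to J/\psi(\eta_c)\tau\bar\nu$ and $B_c\to\tau\bar\nu$, as well as the $\Lambda_b\to\Lambda_c\tau\bar\nu$ rate (see Eq. (2.13) of [9]).

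*The attainable values of the nine quantities are exactly those that satisfy*

$$G_{XX}\ge0,\qquad G_{XY}^2\le G_{XX}G_{YY}\quad\text{for }XY=SV,\ VT,\ TA,\ AP. \tag{10}$$

Necessity follows from the Cauchy–Schwarz inequality. For sufficiency, take one left-handed neutrino and set $C_X=\sqrt{G_{XX}}\,e^{i\phi_X}$. Moving along the chain, choose each phase so that

$$\cos(\phi_X-\phi_Y)=G_{XY}/\sqrt{G_{XX}G_{YY}}\,.$$

If a diagonal entry vanishes, the adjacent conditions are empty. The chain has no loop, so the four choices never conflict.

This has three consequences.

1. Each condition in Eq. (10) defines a convex cone. An interval constraint on a rate, or on a ratio of rates such as $F_L$, is linear in $G$. The allowed region is therefore convex, and a $\chi^2$ quadratic in the partial rates has no false minima in $G$.
2. A point inside the cone corresponds to $2^4=16$ sets of left-handed coefficients, up to a common phase.
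3. Additional neutrinos never enlarge the attainable set. No measurement of these rates can distinguish them from complex couplings of $\nu_\tau$.

Ref. [10] noted that right-handed neutrinos act like extra imaginary parts, and argued that they leave certain maxima unchanged. Equation (10) gives the whole attainable set, for any number of observables. The exactness of such convex descriptions on graphs without loops is familiar in optimization theory [17].

## III. Form Factors at Maximum Recoil

We use three properties of the form factors.

(a) They are analytic in a neighborhood of $0\le s\le\Delta^2$. This is a weak form of the analyticity underlying the usual dispersive parametrizations, in which the first singularity is the $B_c$ pole at $s\simeq39\ {\rm GeV}^2$ [18].

(b) They obey the exact kinematic constraints

$$F_0(0)=F_+(0),\qquad 2m_2A_0(0)=\Sigma A_1(0)-\Delta A_2(0),\qquad T_2(0)=T_1(0). \tag{11}$$

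(c) $F_+(0)$, $A_0(0)$, and $T_1(0)$ are nonzero. For the first two, this follows from the nonzero light-lepton rates at maximum recoil. The third is nonzero in lattice QCD [19] and equals $A_0(0)$ in the heavy-quark limit.

After the squares in Eq. (7) are expanded, each $\Phi_X^\pm$ is a polynomial in $s$ and the form factors. By (a) it is analytic. Its values on any interval of the physical region $m^2<s<\Delta^2$ therefore fix it uniquely down to $s=0$.

At that point $\lambda=\Sigma^2\Delta^2$, and Eq. (11) gives $f_L(0)=\Sigma\Delta A_0(0)$ and $g_\parallel(0)=\Sigma\Delta T_1(0)$. For a left-handed neutrino, $\Phi_D^-$, $\Phi_L^-$, and $\Phi_U^+$ vanish at $s=0$, while

$$\begin{aligned}
\Phi_D^+(0)&=\big(\tfrac12+\tfrac32\big)\,m^2\Sigma^2\Delta^2F_+(0)^2\,|C_V|^2,\\
\Phi_L^+(0)&=\big(\tfrac12+\tfrac32\big)\,m^2\Sigma^2\Delta^2A_0(0)^2\,|C_A|^2,\\
\Phi_U^-(0)&=(32+32)\,m^2\Sigma^2\Delta^2T_1(0)^2\,|C_T|^2 .
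\end{aligned} \tag{12}$$

The scalar couplings and all interference terms have disappeared. Each channel retains one coupling.

The form factors in the first two lines are those measured with light leptons. We therefore define

$$\hat R_D=\frac{s^3}{2m^2(s-m^2)^2}\,\frac{d\Gamma_D^\tau/ds}{d\Gamma_D^\ell/ds},\qquad
\hat R_{L,U}=\frac{s^3}{2m^2(s-m^2)^2}\,\frac{d\Gamma_{L,U}^\tau/ds}{d\Gamma_L^\ell/ds}. \tag{13}$$

Equations (5) and (8) give $\hat R_D=\Phi_D/(2m^2\lambda F_+^2)$ and $\hat R_{L,U}=\Phi_{L,U}/(2m^2f_L^2)$. These functions are meromorphic, and by (c) they are regular at $s=0$. Inserting Eq. (12) and summing over neutrinos, we obtain our main result:

$$\boxed{\ \hat R_D(0)=G_{VV},\qquad \hat R_L(0)=G_{AA},\qquad \hat R_U(0)=32\,\kappa^2\,G_{TT}\ } \tag{14}$$

with $\kappa=T_1(0)/A_0(0)$. For the Hamiltonian (3), the right-hand sides are $|1+V_L+V_R|^2$, $|1+V_L-V_R|^2$, and $32\kappa^2|T_L|^2$. In the SM they are $1$, $1$, and $0$.

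Equation (14) holds to all orders in $\alpha_s$ and $1/m_{b,c}$, for arbitrary values of the other couplings. The equality $\hat R_D(0)=\hat R_L(0)$ is required if $V_R=0$, so it can be tested with no hadronic input.

The two polarization observables of Ref. [5] follow at once. For $G_{AA}\ne0$, their continued values in $B\to D^*\tau\bar\nu$ are

$$F_L(0)=\frac{G_{AA}}{G_{AA}+32\kappa^2G_{TT}},\qquad P_L^\tau(0)=2F_L(0)-1 . \tag{15}$$

Thus $F_L(0)=1$ if and only if the tensor operator is absent. The second relation holds for left-handed neutrinos, because in Eq. (12) the longitudinal and transverse $D^*$ come with opposite tau helicities. In general, the continued tau polarization of the longitudinal sample is $(G_{AA}^{\rm left}-G_{AA}^{\rm right})/G_{AA}$, which resolves the neutrino chirality.

For the best-fit value $T_L=0.04+0.17i$ of Ref. [5] and $\kappa=1$, Eq. (15) gives $F_L(0)=0.51$ and $P_L^\tau(0)=0.01$. Both equal $1$ in the SM.

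The tensor test can also be stated entirely in the physical region. *The tensor operator is absent if and only if there are constants $\alpha,\beta$ such that, on some interval of $s$,*

$$\frac{d\Gamma_U^\tau}{ds}=\Big(1-\frac{m^2}{s}\Big)^2\Big(1+\frac{m^2}{2s}\Big)\Big[\alpha\,\frac{d\Gamma_\parallel^\ell}{ds}+\beta\,\frac{d\Gamma_\perp^\ell}{ds}\Big]. \tag{16}$$

If $G_{TT}=0$, Eq. (7) gives this form with $\alpha=G_{AA}$ and $\beta=G_{VV}$. This is the cancellation used in Ref. [12]. Conversely, Eq. (16) means that

$$\Phi_U=s(2s+m^2)\big(\alpha f_\parallel^2+\beta\lambda f_\perp^2\big)$$

on the interval. By analyticity this identity extends to $s=0$, where the right-hand side vanishes. Equation (12) then forces $G_{TT}=0$. No choice of form factors or accompanying operators can hide a tensor coupling from this test.

Properties (a)–(c) alone cannot determine the moduli of the couplings any further. A rescaling of $C_T$ is undone by the inverse rescaling of the tensor form factors, so a factor such as $\kappa$ must appear. If $C_P/C_A$ is real, then $C_P$ can be removed by the replacement

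$$A_0\to A_0\Big[1-\frac{s\,C_P}{m(m_b+m_c)C_A}\Big].$$

This preserves (a)–(c) and the light-lepton rates. The same applies to $C_S$ and $F_0$.

Suppose now that the form factors are known. Assume that $A_1T_2\neq0$ at zero recoil and that $V$ does not vanish identically, as found in Ref. [19]. *Then the three spectra, on any interval of $s$, determine all nine quantities $G_{XY}$.*

To see this, let $\delta G$ be the difference of two solutions. The corresponding $\delta\Phi_X$ vanish on the interval, and hence everywhere. Equation (12) gives $\delta G_{VV}=\delta G_{AA}=\delta G_{TT}=0$. What remains of the transverse rate is

$$\delta\Phi_U=-24\,ms\,\big(f_\parallel g_\parallel\,\delta G_{TA}-\lambda f_\perp g_\perp\,\delta G_{VT}\big). \tag{17}$$

At $s=\Delta^2$ one has $\lambda=0$, so $\delta G_{TA}=0$. It then follows that $\delta G_{VT}=0$. Finally,

$$\delta\Phi_D\propto F_0^2\Big[2ms\,\delta G_{SV}+\frac{s^2\,\delta G_{SS}}{m_b-m_c}\Big],\qquad
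\delta\Phi_L\propto\lambda A_0^2\Big[-2ms\,\delta G_{AP}+\frac{s^2\,\delta G_{PP}}{m_b+m_c}\Big].$$

These vanish only if the last four differences do. Hence $\delta G=0$.

The $D^*$ polarization is essential for this conclusion. In the heavy-quark limit, the form factors reduce to a single function $\zeta(s)$, proportional to the Isgur–Wise function:

$$F_+=F_T=V=A_0=A_2=T_1=\zeta,\qquad F_0=A_1=T_2=\frac{Q_+}{\Sigma^2}\,\zeta,\qquad T_3=\frac\Delta\Sigma\,\zeta. \tag{18}$$

Then $f_L=\Delta g_L=\Delta f_\parallel=g_\parallel=\zeta\Delta Q_+/\Sigma$. Inspection of Eq. (7) shows that each $\Phi_X$ equals $\zeta^2Q_+$ times a polynomial in $s$ of degree at most three.

The unpolarized spectra $\Phi_D$ and $\Phi_L+\Phi_U$ therefore contain at most eight independent numbers, while there are nine unknowns. Some $\delta G\neq0$ leaves both spectra unchanged. In this limit, every point inside the cone (10) lies on a segment of different NP models with identical unpolarized spectra. Separating $L$ from $U$ removes this flat direction.

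## IV. Numerical Analysis

We first show that the continuation in Eq. (14) is stable. Let $\Phi$ be $\Phi_L$ or $\Phi_U$, and parametrize the physical region by

$$s(\theta)=\tfrac12(\Delta^2+m^2)+\tfrac12(\Delta^2-m^2)\cos\theta .$$

The Chebyshev expansion of $\Phi$, evaluated at $s=0$, is a sum rule in moments of the measured spectrum:

$$\Phi(0)=\sum_{k\ge0}(-1)^kc_k\,\frac{\varrho_0^k+\varrho_0^{-k}}2,\qquad c_k=\frac{2-\delta_{k0}}\pi\int_0^\pi\!\Phi(s(\theta))\cos k\theta\,d\theta. \tag{19}$$

Here $\varrho_0=(\Delta+m)/(\Delta-m)=3.38$.

With the analyticity domain of Ref. [18], $\Phi$ is analytic in the ellipse with foci $m^2$ and $\Delta^2$ whose semi-axes sum to $\varrho_1=17$ times the half-distance between the foci. This ellipse ends just below the $B_c$ pole. If $|\Phi|\le K$ there, Bernstein's estimate gives $|c_k|\le2K\varrho_1^{-k}$ [20], so the series converges.

Suppose the data give $\Phi$ to within $\epsilon<K$. Each $c_k$ is then known to within $2\epsilon$. Following the standard strategy [20], we truncate the series at the integer $N$ for which $\varrho_1^N\le K/\epsilon<\varrho_1^{N+1}$. With $\gamma=\ln\varrho_0/\ln\varrho_1$, the error obeys

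$$\begin{aligned}
|\delta\Phi(0)|&\le2\epsilon\sum_{k\le N}\varrho_0^k+2K\sum_{k>N}\Big(\frac{\varrho_0}{\varrho_1}\Big)^k\\
&\le\Big(\frac{2\varrho_0}{\varrho_0-1}+\frac{2\varrho_1}{\varrho_1-\varrho_0}\Big)\epsilon^{1-\gamma}K^\gamma\le5.4\,\epsilon^{0.57}K^{0.43}.
\end{aligned} \tag{20}$$

The error thus falls as a power of the experimental uncertainty.

A simple estimator follows from Eq. (18). In the heavy-quark limit, $\varphi(s)=(1-s/\Sigma^2)\hat R_L(s)$ is a cubic polynomial for every Isgur–Wise function and every NP scenario. At finite quark masses, provided $f_L$ has no zero between $0$ and $10\ {\rm GeV}^2$, Lagrange interpolation gives

$$G_{AA}=10\,\varphi(4)-20\,\varphi(6)+15\,\varphi(8)-4\,\varphi(10)+80\,\varphi''''(s_*). \tag{21}$$

Here $s$ is in ${\rm GeV}^2$ and $0<s_*<10$. The same formula with $\hat R_U$ gives $32\kappa^2G_{TT}$.

The remainder vanishes in the heavy-quark limit. In terms of the recoil variable $w=(m_1^2+m_2^2-s)/(2m_1m_2)$, it equals $0.0095$ times $(d^4\varphi/dw^4)/4!$. Experimental errors, on the other hand, are amplified: independent errors $\sigma$ on the four values give $\sqrt{741}\,\sigma\simeq27\sigma$. A $10\%$ determination of $|C_A|$ from Eq. (21) requires a precision of about $0.5\%$ at each point, and QED corrections must be included at that level. The two $q^2$ bins of Ref. [4] are not sufficient, and we do not apply Eq. (14) to data.

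The cone (10) can be used with the integrated data, given a set of form factors. We take the central coefficients of Eqs. (2.3), (2.4), (2.7), and (2.9) of Ref. [9], for which $R_D^{\rm SM}=0.290$, $R_{D^*}^{\rm SM}=0.248$, and $F_L^{\rm SM}=0.464$. Define

$$r_D=\frac{R_D}{R_D^{\rm SM}},\quad r_L=\frac{F_LR_{D^*}}{R_{D^*}^{\rm SM}},\quad r_U=\frac{(1-F_L)R_{D^*}}{R_{D^*}^{\rm SM}},\quad r_c=\frac{\mathcal B(B_c\to\tau\bar\nu)}{\mathcal B(B_c\to\tau\bar\nu)_{\rm SM}} .$$

In our basis, these read

$$\begin{aligned}
r_D&=G_{VV}+1.01G_{SS}+0.84G_{TT}+1.49G_{SV}+1.08G_{VT},\\
r_L&=0.464G_{AA}+0.037G_{PP}+3.20G_{TT}-0.116G_{AP}-1.995G_{TA},\\
r_U&=0.4935G_{AA}+0.0425G_{VV}+12.80G_{TT}+0.715G_{VT}-3.89G_{TA},\\
r_c&=G_{AA}-8.70G_{AP}+4.35^2G_{PP}.
\end{aligned} \tag{22}$$

The pseudoscalar terms cancel in $r_U$ within the rounding of Ref. [9]. We set them to zero, as Eq. (7) requires.

As in Ref. [5], we require each observable to lie within $2\sigma$ of its measured value. We use the weighted mean $F_L=0.478\pm0.054$ of Eq. (2) and the conservative limit $\mathcal B(B_c\to\tau\bar\nu)\le60\%$ adopted in Ref. [9]. This gives

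$$1.069\le r_D\le1.400,\quad1.044\le r_L+r_U\le1.222,\quad0.37\le F_L\le0.59,\quad r_c\le27.1. \tag{23}$$

The following inequalities hold for all complex couplings and any neutrino content:

$$\begin{aligned}
3.33\,G_{TT}&\le r_U+0.11\,r_D, &&\text{(24a)}\\
0.581\,G_{AA}&\ge r_L-0.375\,r_U-0.0027\,r_c. &&\text{(24b)}
\end{aligned}$$

Gauge invariance at dimension six forbids a lepton-flavor-dependent $V_R$, so the case $C_V^n=C_A^n$ is of special interest. There one also has

$$\begin{aligned}
8.64\,G_{TT}&\le r_L+r_U, &&\text{(25a)}\\
6.59\,G_{TT}&\le r_U-0.68\,r_L+0.0032\,r_c. &&\text{(25b)}
\end{aligned}$$

Each inequality is proved by completing squares. For $a>0$ one has $aG_{XX}+bG_{XY}\ge-(b^2/4a)\,G_{YY}$, which eliminates $X$.

- For (24a), eliminating $S$, $V$, and $A$ leaves $(12.892-1.888-7.666)\,G_{TT}$.
- For (24b), start from $0.375r_U-r_L+0.0027r_c$. Eliminating $V$ leaves the coefficient $0.4723$ for $G_{TT}$. Eliminating $T$ and $P$ then leaves $-(0.2762+0.1522+0.1518)\,G_{AA}$.
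- For (25a), eliminating $P$ leaves the coefficient $0.909$ for $G_{AA}$. Eliminating $A$ leaves $(16.00-7.35)\,G_{TT}$.
- For (25b), eliminating $P$ leaves the coefficient $0.2053$ for $G_{AA}$. Eliminating $A$ leaves $(10.624-4.027)\,G_{TT}$.

Inserting Eq. (23) gives the limits in Table I. The last column lists points that satisfy the constraints, as substitution into Eq. (22) shows. They demonstrate that no limit can be improved by more than $0.02$.

**Table I.** Limits with all other couplings free. For a single neutrino, $\sqrt{G_{TT}}=|T_L|$ and $\sqrt{G_{AA}}=|1+V_L-V_R|$.

| Operators | $F_L$ used | Limit | Eq. | Allowed point $(C_S,C_V,C_T,C_A,C_P)$ |
|---|---|---|---|---|
| $V_R=0$ | no | $\sqrt{G_{TT}}\le0.38$ | (25a) | $(-0.3,\ 1.06,\ 0.375,\ 1.06,\ 1.43)$ |
| $V_R=0$ | yes | $\sqrt{G_{TT}}\le0.29$ | (25b) | $(-0.7,\ 1.28,\ 0.287,\ 1.28,\ -0.90)$ |
| all | yes | $\sqrt{G_{TT}}\le0.53$ | (24a) | $(1.73,\ -2.35,\ 0.525,\ 2.07,\ 1.30)$ |
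| all | no | $G_{AA}=0$ allowed | – | $(1.08,\ 0,\ 0.27,\ 0,\ 0)$ |
| all | yes | $\sqrt{G_{AA}}\ge0.33$ | (24b) | $(-0.5,\ 1.57,\ -0.188,\ 0.345,\ -1.115)$ |

The $D^*$ polarization thus continues to restrict the tensor operator when other operators are present. It also excludes a complete cancellation of the SM axial coupling, which the branching fractions alone permit.

These numbers depend on the input. With the LHCb value of $F_L$ alone, Eqs. (25b) and (24a) give $0.34$ and $0.56$, and Eq. (24b) gives no limit. We have not propagated the form-factor errors of Ref. [9] or the dependence of the measurements on the assumed signal shapes. Collider searches give the stronger limit $|T_L|<0.17$ if the mediator is heavier than $10$ TeV [9], whereas Table I uses only $b$-hadron decays.

## V. Conclusions

We have studied what the $D^*$ polarization determines about the $b\to c\tau\bar\nu$ transition when neither a form-factor model nor a dominant operator is assumed. Continued to $q^2=0$, the $D$ and longitudinal $D^*$ spectra measure the moduli of the vector and axial couplings exactly. The transverse spectrum measures the tensor coupling up to one form-factor ratio, and it agrees with a combination of the light-lepton shapes if and only if that coupling vanishes. The continuation is stable, but it calls for sub-percent data.

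With known form factors, the three spectra determine all nine combinations of couplings that enter the rates. In the heavy-quark limit, unpolarized spectra leave a flat direction. The nine combinations fill a convex cone that does not depend on the number or chirality of the neutrinos. This gives analytic limits from present data with all operators free. In particular, for $V_R=0$ the measured $D^*$ polarization reduces the largest allowed tensor coupling from $0.38$ to $0.29$.

## References

[1] Heavy Flavor Averaging Group, averages of $R(D)$ and $R(D^*)$ for CKM 2025, as quoted in Ref. [6].

[2] M. Prim and D. J. Robinson, arXiv:2611.15869.

[3] A. Abdesselam *et al.* (Belle), arXiv:1903.03102.

[4] LHCb Collaboration, Phys. Rev. D **110**, 092007 (2024), arXiv:2311.05224.

[5] M. A. Ivanov, J. G. Körner, P. Santorelli, and C. T. Tran, arXiv:2009.00306.

[6] M. A. Ivanov *et al.*, arXiv:2603.09133.

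[7] C. Murgui, A. Peñuelas, M. Jung, and A. Pich, arXiv:1904.09311.

[8] R. Mandal, C. Murgui, A. Peñuelas, and A. Pich, arXiv:2004.06726.

[9] S. Iguro, T. Kitahara, and R. Watanabe, arXiv:2405.06062.

[10] P. Asadi and D. Shih, arXiv:1905.03311.

[11] T. D. Cohen, H. Lamm, and R. F. Lebed, arXiv:1807.00256.

[12] G. Isidori and O. Sumensari, arXiv:2007.08481.

[13] S. Groote *et al.*, arXiv:2102.12818.

[14] M. Algueró, S. Descotes-Genon, J. Matias, and M. Novoa-Brunet, arXiv:2003.02533.

[15] M. Jung and D. M. Straub, arXiv:1801.01112.

[16] Y. Sakaki, M. Tanaka, A. Tayduganov, and R. Watanabe, arXiv:1309.0301.

[17] S. Sojoudi and J. Lavaei, SIAM J. Optim. **24**, 1746 (2014).

[18] C. G. Boyd, B. Grinstein, and R. F. Lebed, arXiv:hep-ph/9508211.

[19] J. Harrison and C. T. H. Davies (HPQCD), arXiv:2304.03137.

[20] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Theorem 8.1; L. Demanet and A. Townsend, Found. Comput. Math. **19**, 297 (2019).
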